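\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Compactness of Lipschitz operators]{A short proof of the compactness criteria for Lipschitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

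\begin{abstract}
Abbar, Coine and Petitjean described in metric terms the Lipschitz maps $f:M\to N$ whose linearization $\widehat f:\F(M)\to\F(N)$ is compact, and showed that $\widehat f$ is compact as soon as it is weakly compact. We prove both theorems, in full generality, by one short argument. A single application of Ramsey's theorem shows that a sequence of pairs of points either accumulates off the diagonal or gives infinitely many disjoint balls, with radii proportional to the lengths of the pairs. Schur's theorem on $\ell_1$ then excludes the second alternative. The same argument shows that weak and norm convergence agree for sequences whose supports have bounded cardinality.
\end{abstract}

\maketitle

\section{Introduction}

Fix a metric space $(M,d)$, a base point $0\in M$, and a scalar field $\K=\R$ or $\C$. The Lipschitz functions $g:M\to\K$ with $g(0)=0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant $\Lip(g)$. The evaluations $\delta(x):g\mapsto g(x)$ span a subspace of $\Lip_0(M)^*$ whose closure is the \emph{Lipschitz-free space} $\F(M)$. The dual of $\F(M)$ is $\Lip_0(M)$, and $\|\delta(x)-\delta(y)\|=d(x,y)$. Each Lipschitz map $f:M\to N$ with $f(0)=0$ induces a bounded operator
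\[
\widehat f:\F(M)\to\F(N),\qquad \widehat f(\delta(x))=\delta(f(x)),
\]
called a \emph{Lipschitz operator}. Its adjoint is the composition operator $C_f:g\mapsto g\circ f$ from $\Lip_0(N)$ to $\Lip_0(M)$. These facts can be found in \cite{Weaver}.

The question of when $C_f$ is compact goes back to Kamowitz and Scheinberg \cite{KS}. Jim\'enez-Vargas and Villegas-Vallecillos \cite{JV} answered it for bounded separable spaces, and Abbar, Coine and Petitjean \cite{ACP} answered it in general. To state their result, put $\widetilde M=\{(x,y)\in M\times M : x\neq y\}$ and write
\[
s(x,y)=\frac{d(f(x),f(y))}{d(x,y)},\qquad (x,y)\in\widetilde M,
\]
for the slopes of $f$.

\begin{ThmA}[\cite{ACP}]
Suppose that $f:M\to N$ is a Lipschitz map between complete pointed metric spaces, with $f(0)=0$. Compactness of $\widehat f$ is equivalent to the conjunction of the following three properties.
\begin{enumerate}
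\item[$(P_1)$] The map $f$ sends bounded sets to totally bounded sets.
\item[$(P_2)$] The slope $s(x,y)$ tends to $0$ as $d(x,y)\to0$.
\item[$(P_3)$] If $(x_n,y_n)_n\subset\widetilde M$, $d(x_n,0)\to\infty$ and $d(y_n,0)\to\infty$, then $(f(x_n),f(y_n))_n$ has an accumulation point in $N\times N$ or $\liminf_n s(x_n,y_n)=0$.
\end{enumerate}
\end{ThmA}

The same paper settles weak compactness, which Jim\'enez-Vargas \cite{J} had treated for a class of compact metric spaces.

\begin{ThmB}[\cite{ACP}]
For $f$ as in Theorem~A, each of the following implies the others:
\begin{enumerate}
\item $\widehat f$ is compact;
\item $\widehat f$ is weakly compact;
\item $C_f$ is compact;
\item $C_f$ is weakly compact;
\item $C_f$ is weak$^*$-to-weak continuous.
\end{enumerate}
\end{ThmB}

In \cite{ACP}, Theorem~B is derived from a statement about the set $\FS_k(M)$ of linear combinations of at most $k$ evaluations. As explained there, this statement also follows from a theorem of Albiac and Kalton \cite[Theorem~5.2]{AK}, together with the fact that $\FS_k(M)$ is weakly closed \cite[Lemma~2.10]{ACPdyn}.

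\begin{ThmC}[\cite{ACP}]
For a complete pointed metric space $M$, every weakly convergent sequence in $\FS_k(M)$ converges in norm, and its limit lies in $\FS_k(M)$.
\end{ThmC}

The original proof of Theorem~A uses the weak closedness just mentioned, and identifies weak limits of two-point elements case by case. The proof of Theorem~C in \cite{ACP}, and hence that of Theorem~B, needs four more tools: a reduction to bounded metric spaces \cite{AACD}, multiplication operators \cite{APPP}, the Schur property of free spaces over countable compact spaces \cite{HLP}, and a lemma of Kalton \cite{Kalton}.

The proof below needs none of these. It is organised around a single metric condition:
\begin{enumerate}
\item[$(P)$] \emph{If $(x_n,y_n)_n\subset\widetilde M$ and $\inf_n s(x_n,y_n)>0$, then $(f(x_n),f(y_n))_n$ has an accumulation point in $\widetilde N$.}
\end{enumerate}
In Section~\ref{sec2} we show that
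\[
\widehat f\text{ weakly compact}\ \Longrightarrow\ (P)\ \Longrightarrow\ \widehat f\text{ compact},
\]
and that $(P)$ is a reformulation of $(P_1)$--$(P_3)$. This gives Theorems~A and~B together, without Theorem~C and without computing any weak limit. In Section~\ref{sec3} the same two lemmas also give Theorem~C.

Disjointly supported Lipschitz functions are a familiar source of copies of $\ell_1$ in free spaces; see \cite{CDW}. The closest argument we know is due to Lemay \cite{Lemay}, who uses such functions to show that a non-compact weighted Lipschitz operator fixes a complemented copy of $\ell_1$. He takes Theorem~C as an input, reduces to bounded spaces, and builds the functions separately in four cases. Our Lemma~\ref{tents} is known: it is a special case of results of Aliaga, Petitjean, Proch\'azka and Veeorg \cite{APPV}, and the estimate in its proof appears in \cite{Lemay}. Condition $(P)$ is close in spirit to the result of \cite{GPPR} that weakly convergent sequences of molecules converge in norm. The simplification comes from Lemma~\ref{balls}, which finds the disjoint supports in one step, whether the pairs shrink, grow or escape to infinity.

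\medskip
\noindent\textbf{Notation and background.}
Balls $B(p,r)$ in metric spaces are open. An accumulation point of a sequence is a limit of a subsequence, and $(x_n)_n$ \emph{goes to infinity} if $d(x_n,0)\to\infty$. For a Lipschitz function $g$ that need not vanish at $0$, we write $\pair{g}{\gamma}$ for $\pair{g-g(0)}{\gamma}$. Our only test functions are the $1$-Lipschitz \emph{tents}
\[
\tau_{p,r}(z)=\max\{r-d(z,p),0\},
\]
which equal $r$ at $p$ and vanish off $B(p,r)$.

The \emph{molecule} of $(x,y)\in\widetilde M$ is the unit vector $m_{x,y}=(\delta(x)-\delta(y))/d(x,y)$. It depends continuously on $(x,y)\in\widetilde M$. Since $\Lip(g)=\sup_{x\neq y}|\pair{g}{m_{x,y}}|$, the Hahn--Banach theorem shows that the closed unit ball $B_{\F(M)}$ is the closed absolutely convex hull of the molecules.

We use the following classical theorems; see \cite{Megg} for the last two.
\begin{itemize}
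\item (Ramsey) If the two-element subsets of $\N$ are given finitely many colours, then some infinite set has all its two-element subsets of one colour.
\item (Mazur) In a Banach space, the closed absolutely convex hull of a relatively compact set is compact.
\item (Schur, with Eberlein--\v Smulian) Relatively weakly compact subsets of $\ell_1$ are relatively compact.
\end{itemize}

\section{The metric criterion for compactness}\label{sec2}

Throughout this section, $f:M\to N$ is as in Theorem~A. We begin with the geometric step.

\begin{lemma}\label{balls}
Let $(p_n,q_n)_n\subset\widetilde N$ have no accumulation point in $\widetilde N$, and put $r_n=d(p_n,q_n)$. After passing to a subsequence and possibly exchanging $(p_n)_n$ with $(q_n)_n$, there is $c\in(0,1]$ such that the balls $B(p_n,cr_n)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
For $n\neq m$, consider the inequalities
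\[
d(p_n,p_m)\geq\frac{r_n+r_m}{4}\qquad\text{and}\qquad d(q_n,q_m)\geq\frac{r_n+r_m}{4}.
\]
By Ramsey's theorem, we may pass to a subsequence on which one of them always holds, or both always fail. In the first case take $c=1/4$. In the second,
\[
|r_n-r_m|\leq d(p_n,p_m)+d(q_n,q_m)<\frac{r_n+r_m}{2},
\]
so $r_1/3\leq r_n\leq3r_1$ for all $n$. By the lower bound, $(p_n,q_n)_n$ cannot accumulate on the diagonal either, so it has no convergent subsequence. As $N$ is complete, one of the two sequences, say $(p_n)_n$, is not totally bounded. It therefore has an $\eta$-separated subsequence for some $\eta>0$, and $c=\min\{1,\eta/(6r_1)\}$ works.
\end{proof}

Weak compactness enters only through the next lemma.

\begin{lemma}\label{tents}
Let $W\subset\F(N)$ be relatively weakly compact, and let $B(p_n,\rho_n)$, $n\in\N$, be pairwise disjoint balls in $N$. Then $\pair{\tau_{p_n,\rho_n}}{\gamma}\to0$ uniformly for $\gamma\in W$.
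\end{lemma}

\begin{proof}
Write $g_n=\tau_{p_n,\rho_n}$. At each point of $N$ at most one $g_n$ is nonzero, so
\[
\sum_n|g_n(p)-g_n(q)|\leq2d(p,q)\qquad(p,q\in N).
\]
Thus $\sum_n|\pair{g_n}{\gamma}|\leq2$ for every molecule $\gamma$, and hence for every $\gamma\in B_{\F(N)}$. So $T\gamma=(\pair{g_n}{\gamma})_n$ defines a bounded operator $T:\F(N)\to\ell_1$. The set $T(W)$ is relatively weakly compact, hence relatively compact by Schur's theorem. On such a set, the coordinates tend to $0$ uniformly.
\end{proof}

\begin{proposition}\label{main}
If $\widehat f$ is weakly compact, then $f$ has $(P)$. If $f$ has $(P)$, then $\widehat f$ is compact.
\end{proposition}

\begin{proof}
Given $(x_n,y_n)_n\subset\widetilde M$, we write $p_n=f(x_n)$, $q_n=f(y_n)$, $r_n=d(p_n,q_n)$ and
\[
\gamma_n=\widehat f(m_{x_n,y_n})=\frac{\delta(p_n)-\delta(q_n)}{d(x_n,y_n)}.
\]

Suppose that $(P)$ fails for such a sequence, with $s(x_n,y_n)\geq\ep>0$. By Lemma~\ref{balls}, we may assume that the balls $B(p_n,cr_n)$ are pairwise disjoint for some $c\in(0,1]$. Since $q_n\notin B(p_n,cr_n)$,
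\[
\pair{\tau_{p_n,cr_n}}{\gamma_n}=\frac{cr_n}{d(x_n,y_n)}\geq c\ep .
\]
By Lemma~\ref{tents}, $\widehat f(B_{\F(M)})$ is not relatively weakly compact.

Now suppose that $(P)$ holds, and take any $(x_n,y_n)_n\subset\widetilde M$. Along a subsequence, $\|\gamma_n\|=s(x_n,y_n)$ tends to some $t\in[0,\Lip(f)]$. If $t=0$, then $\gamma_n\to0$. If $t>0$, then $(P)$ gives a further subsequence along which $(p_n,q_n)\to(p,q)\in\widetilde N$, and then
\[
\gamma_n=s(x_n,y_n)\,m_{p_n,q_n}\longrightarrow t\,m_{p,q}.
\]
So the image of the set of molecules is relatively compact. Its closed absolutely convex hull contains $\widehat f(B_{\F(M)})$, and is compact by Mazur's theorem.
\end{proof}

The reduction to molecules in the last two sentences is standard; see \cite{CJ} and \cite[Proposition~2.1]{ACP}. What remains is purely metric.

\begin{ThmA}
The operator $\widehat f$ is compact if and only if $f$ has $(P_1)$, $(P_2)$ and $(P_3)$.
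\end{ThmA}

\begin{proof}
By Proposition~\ref{main}, it suffices to show that these three properties together are equivalent to $(P)$.

Assume $(P)$. Let $(x_n)_n\subset M$ be bounded. If $(f(x_n))_n$ does not tend to $0$, then $s(x_n,0)$ is bounded away from $0$ along a subsequence, and $(P)$ applies to the pairs $(x_n,0)$. Either way $(f(x_n))_n$ has a convergent subsequence, which proves $(P_1)$. If $(P_2)$ failed, there would be pairs with $\inf_n s(x_n,y_n)>0$ and $d(x_n,y_n)\to0$. Their images could accumulate only on the diagonal, contrary to $(P)$. Finally, $(P_3)$ follows by applying $(P)$ to a tail of the sequence.

Conversely, assume $(P_1)$--$(P_3)$, and let $s(x_n,y_n)\geq\ep>0$ for all $n$. By $(P_2)$, the distances $d(x_n,y_n)$ are bounded away from $0$, and hence so are the distances $d(f(x_n),f(y_n))$. It is therefore enough to find an accumulation point of $(f(x_n),f(y_n))_n$ in $N\times N$. We may assume that each of $(x_n)_n$ and $(y_n)_n$ is bounded or goes to infinity. If both are bounded, use $(P_1)$ and the completeness of $N$. If both go to infinity, use $(P_3)$.

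By symmetry, we are left with $(x_n)_n$ going to infinity and $(y_n)_n$ bounded. Fix $j$ and put $R=\sup_n d(x_j,y_n)$. For large $n$,
\[
s(x_j,x_n)\geq\frac{\ep\,d(x_n,y_n)-R\Lip(f)}{d(x_n,y_n)+R}\geq\frac{\ep}{2}.
\]
Choose such an index $n=n_j>j$. Applied to $(x_j,x_{n_j})_j$, property $(P_3)$ gives a subsequence along which $f(x_j)$ converges. By $(P_1)$, $f(y_j)$ converges along a further subsequence.
\end{proof}

\begin{remark}
Schur's theorem is not needed in Lemma~\ref{tents} when $W$ is relatively compact, so Theorem~A does not depend on it. Also, $\widetilde N$ cannot be replaced by $N\times N$ in $(P)$, as the identity map of $[0,1]$ shows.
\end{remark}

\section{Weak compactness and finitely supported sequences}\label{sec3}

Theorem~B needs no further work on free spaces.

\begin{ThmB}
For $f$ as in Theorem~A, conditions \textup{(1)--(5)} of the introduction are equivalent.
\end{ThmB}

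\begin{proof}
Compact operators are weakly compact, so Proposition~\ref{main} gives $(1)\Leftrightarrow(2)$. The rest is general duality, applied to $C_f=(\widehat f\,)^*$ as in \cite{ACP}. An operator $T$ between Banach spaces is compact exactly when $T^*$ is compact. It is weakly compact exactly when $T^*$ is weakly compact, and exactly when $T^*$ is weak$^*$-to-weak continuous. These are the theorems of Schauder, Gantmacher and Nakamura \cite[Theorems~3.4.15, 3.5.13 and~3.5.14]{Megg}.
\end{proof}

Although we have not used Theorem~C, it follows from the same two lemmas, applied in $M$. As in \cite{ACP}, we argue by induction on the size of the support. Here the induction step consists in merging the two closest points.

\begin{ThmC}
For a complete pointed metric space $M$, every weakly convergent sequence in $\FS_k(M)$ converges in norm, and its limit lies in $\FS_k(M)$.
\end{ThmC}

\begin{proof}
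Let $Z_k$ be the set of elements
\[
\gamma=\sum_{z\in S}a(z)\delta(z),\qquad\text{where } S\subset M,\quad |S|\leq k,\quad\sum_{z\in S}a(z)=0.
\]
For such $\gamma$ we have $\pair{g}{\gamma}=\sum_{z\in S}a(z)g(z)$ for every Lipschitz function $g$. Since $\delta(0)=0$, we also have $\FS_k(M)\subset Z_{k+1}$. We claim that \emph{every weakly convergent sequence in $Z_k$ has a subsequence converging in norm to a finite linear combination of evaluations.}

This is clear for $Z_1=\{0\}$. Let $k\geq2$, assume the claim for $k-1$, and let $\gamma_n=\sum_{z\in S_n}a_n(z)\delta(z)$ be a weakly convergent sequence in $Z_k$. By the induction hypothesis, we may suppose that $|S_n|=k$ for all $n$. Choose distinct $p_n,q_n\in S_n$ at minimal distance $r_n$, and put $\alpha_n=r_na_n(p_n)$. By minimality,
\[
\pair{\tau_{p_n,cr_n}}{\gamma_n}=c\,\alpha_n\qquad(0<c\leq1).
\]
In particular $|\alpha_n|\leq\|\gamma_n\|$, so $(\alpha_n)_n$ is bounded.

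If $(p_n,q_n)_n$ has an accumulation point in $\widetilde M$, then a subsequence of $(\alpha_nm_{p_n,q_n})_n$ converges in norm to a multiple of a molecule. If it has none, then Lemmas~\ref{balls} and~\ref{tents} give $\alpha_n\to0$ along a subsequence, after possibly exchanging $p_n$ and $q_n$; the limit of $\alpha_nm_{p_n,q_n}$ is then $0$. In both cases, along the subsequence,
\[
\gamma_n-\alpha_nm_{p_n,q_n}=\gamma_n-a_n(p_n)\big(\delta(p_n)-\delta(q_n)\big)
\]
converges weakly. It lies in $Z_{k-1}$, since the coefficient of $p_n$ has been moved to $q_n$. The induction hypothesis now proves the claim.

Let $(\gamma_n)_n\subset\FS_k(M)$ converge weakly to $\gamma$. Applying the claim to each subsequence, we see that $\gamma_n\to\gamma$ in norm, and that $\gamma=\sum_{i=1}^{l}b_i\delta(z_i)$ with distinct points $z_i\neq0$ and nonzero scalars $b_i$. It remains to count points, as in \cite[Lemma~2.2]{ACP}. Choose $r>0$ so that the balls $B(z_i,r)$ are pairwise disjoint and miss $0$. Then $\pair{\tau_{z_i,r}}{\gamma_n}\to rb_i\neq0$. So for large $n$, each of these $l$ balls contains one of the at most $k$ points carrying $\gamma_n$. Hence $l\leq k$.
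\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPdyn} A.~Abbar, C.~Coine and C.~Petitjean, \emph{On the dynamics of Lipschitz operators}, Integral Equations Operator Theory \textbf{93} (2021).

\bibitem{ACP} A.~Abbar, C.~Coine and C.~Petitjean, \emph{Compact and weakly compact Lipschitz operators}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{153} (2023); arXiv:2110.03231.

\bibitem{AACD} F.~Albiac, J.~L.~Ansorena, M.~C\'uth and M.~Doucha, \emph{Lipschitz free spaces isomorphic to their infinite sums and geometric applications}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009).

\bibitem{APPP} R.~J.~Aliaga, E.~Perneck\'a, C.~Petitjean and A.~Proch\'azka, \emph{Supports in Lipschitz-free spaces and applications to extremal structure}, J. Math. Anal. Appl. \textbf{489} (2020).

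\bibitem{APPV} R.~J.~Aliaga, C.~Petitjean, A.~Proch\'azka and T.~Veeorg, \emph{On weak compactness and uniform regularity in Lipschitz free spaces}, arXiv:2512.11386.

\bibitem{CJ} M.~G.~Cabrera-Padilla and A.~Jim\'enez-Vargas, \emph{A new approach on Lipschitz compact operators}, Topology Appl. \textbf{203} (2016).

\bibitem{CDW} M.~C\'uth, M.~Doucha and P.~Wojtaszczyk, \emph{On the structure of Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1505.07209.

\bibitem{GPPR} L.~Garc\'ia-Lirola, C.~Petitjean, A.~Proch\'azka and A.~Rueda Zoca, \emph{Extremal structure and duality of Lipschitz free spaces}, Mediterr. J. Math. \textbf{15} (2018); arXiv:1707.09307.

\bibitem{HLP} P.~H\'ajek, G.~Lancien and E.~Perneck\'a, \emph{Approximation and Schur properties for Lipschitz free spaces over compact metric spaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016).

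\bibitem{J} A.~Jim\'enez-Vargas, \emph{Weakly compact composition operators on spaces of Lipschitz functions}, Positivity \textbf{19} (2015); arXiv:1405.4267.

\bibitem{JV} A.~Jim\'enez-Vargas and M.~Villegas-Vallecillos, \emph{Compact composition operators on noncompact Lipschitz spaces}, J. Math. Anal. Appl. \textbf{398} (2013).

\bibitem{Kalton} N.~J.~Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004).

\bibitem{KS} H.~Kamowitz and S.~Scheinberg, \emph{Some properties of endomorphisms of Lipschitz algebras}, Studia Math. \textbf{96} (1990).

\bibitem{Lemay} M.~Lemay, \emph{Equivalences between certain properties of weighted Lipschitz operators}, arXiv:2601.19355.

\bibitem{Megg} R.~E.~Megginson, \emph{An introduction to Banach space theory}, Graduate Texts in Mathematics 183, Springer, 1998.

\bibitem{Weaver} N.~Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

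\end{thebibliography}

\end{document}
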